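\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amscd,mathtools,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\def\Q{{\bf Q}}
\def\P{{\bf P}}
\def\cO{\mathscr{O}}
\def\cT{\mathscr{T}}
\def\cK{\mathscr{K}}
\def\cF{\mathscr{F}}
\def\cI{\mathscr{I}}
\def\sZ{\mathsf{Z}}
\def\sW{\mathsf{W}}
\def\lra{\longrightarrow}
\def\setminus{\smallsetminus}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Gr}{\mathsf{Gr}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[lemm]{Remark}

\begin{document}

\title[The fixed locus of an EPW cube]{A short proof of the rigidity of the fixed locus of an EPW cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J42, 14F45, 14M12}
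\keywords{EPW cubes, Lagrangian degeneracy loci, Lefschetz theorems, atomic Lagrangians.}

\begin{abstract}
A smooth EPW cube is a hyper-K\"ahler double cover of a degeneracy locus in $\Gr(3,6)$. Rizzo showed by degeneration that the fixed locus of the covering involution is an irreducible, rigid, atomic Lagrangian threefold. We give a short topological proof, based on a Lefschetz theorem for a projective bundle over the Grassmannian. We also obtain the Euler characteristic of this threefold from three exact sequences of vector bundles.
\end{abstract}

\maketitle

\section{Introduction}

Iliev, Kapustka, Kapustka, and Ranestad \cite{IKKR19} found a 20-dimensional family of polarized hyper-K\"ahler sixfolds, known as EPW cubes, each of which comes with an involution. Rizzo \cite{Riz25} proved two theorems about its fixed locus. This note gives shorter proofs of both:
\begin{itemize}
\item the numerical invariants of the fixed locus are read off from its normal bundle in a Grassmannian;
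\item its irreducibility, rigidity, and atomicity are deduced from a single Lefschetz-type argument.
\end{itemize}

We first recall the construction. Fix a complex vector space $V_6$ of dimension $6$ with a volume form, so that the wedge product is a symplectic form on $\bw3V_6$. Each $[U]\in\Gr(3,V_6)$ determines a Lagrangian subspace $T_U\coloneqq\bw2U\wedge V_6$. Given another Lagrangian subspace $A$, put
$$
\sZ_A^{\ge k}\coloneqq\{[U]\in\Gr(3,V_6)\mid \dim(A\cap T_U)\ge k\}.
$$
If $\P(A)$ is disjoint from $\Gr(3,V_6)$, the sixfold $\sZ_A^{\ge2}$ has a canonical double cover $\widetilde\sZ_A$, the \emph{EPW cube} of $A$ \cite[Theorem~5.7]{DK20}. It is smooth exactly when $\sZ_A^{\ge4}=\varnothing$ (see \cite{IKKR19}, and \cite{Riz24} for the singular case). Let $\sW_A\subset\widetilde\sZ_A$ be the fixed locus of the covering involution. The first result is numerical.

\begin{theo}[{\cite[Theorem~1.1]{Riz25}}]\label{thm:numerical}
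If the EPW cube $\widetilde\sZ_A$ is smooth, then $\sW_A$ is a smooth threefold with $\omega_{\sW_A}\simeq\cO_{\sW_A}(2)$. In particular, it is of general type. Moreover, $\chi_{\rm top}(\sW_A)=-1200$, and $[\sW_A]^2=1200$ in $\widetilde\sZ_A$.
\end{theo}

In \cite{Riz25}, the Euler characteristic is found by determining how the involution acts on the Looijenga--Lunts--Verbitsky decomposition of the cohomology of $\widetilde\sZ_A$. We compare instead two descriptions of the normal bundle of $\sW_A$ in $\Gr(3,V_6)$, and this determines all Chern classes of $\sW_A$. The computation of the canonical bundle, which we repeat, is that of Debarre and Kuznetsov \cite[Lemma~4.3]{DK20}.

A submanifold is \emph{rigid} if its normal bundle has no nonzero sections. A Lagrangian submanifold is \emph{atomic} if its structure sheaf is atomic in the sense of Beckmann \cite{Bec25}, whose criterion for this is recalled in Section~\ref{sec:cohomology}. The main result is the following.

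\begin{theo}[{\cite[Theorem~1.2]{Riz25}}]\label{thm:main}
If the EPW cube $\widetilde\sZ_A$ is smooth, then $\sW_A$ is a Lagrangian submanifold which is irreducible, rigid, and atomic.
\end{theo}

The essential point is that $b_0(\sW_A)=1$ and $b_1(\sW_A)=0$. Following Flapan, Macr\`i, O'Grady, and Sacc\`a \cite{FMOS}, Rizzo proves this by degenerating $\widetilde\sZ_A$ to a contraction of the Hilbert cube of a K3 surface. That proof uses Bridgeland wall-crossing, Kuranishi models of the singular fiber, the invariance of $h^i(\cO)$ in semi-log-canonical families, and the geometry of the symmetric cube of a plane sextic.

Our proof keeps $A$ fixed. The pairs $([U],[a])$ with $a\in A\cap T_U$ form a linear section of a $\P^9$-bundle over $\Gr(3,V_6)$, and this linear section contains a $\P^2$-bundle $E$ over $\sW_A$. Given $\beta\in H^k(\sW_A,\Q)$, we construct a class of degree $k+4$ on $E$ whose integral along the fibers is $\beta$, and which extends over $\sZ_A^{\ge2}$. When $k+4\le5$, a Lefschetz theorem then forces $\beta$ to come from the Grassmannian. Apart from standard algebraic topology, this argument needs only the vanishing of the cohomology of affine varieties above their dimension and the classical list of orbits of trivectors in six variables.

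The idea of studying the topology of a degeneracy locus through such an incidence variety is due to Fulton and Lazarsfeld \cite{FL81}, and Debarre \cite{Deb00} developed it into Lefschetz theorems. Their results assume ampleness, which fails here. Our substitute, Lemma~\ref{lem:lefschetz}, is an instance of the Lefschetz theorem with large fibers of Goresky and MacPherson \cite[Part~II, Section~1.1]{GM88}; we prove the case we need. Concerning atomicity, see also the earlier work of Guo and Liu \cite{GL24} on fixed loci in moduli spaces attached to Gushel--Mukai fourfolds. No result of \cite{Riz25} is used in our proofs.

\subsection*{Structure of the paper}
Section~\ref{sec:EPW} lists what we need from the construction of EPW cubes and proves Theorem~\ref{thm:numerical}. Section~\ref{sec:incidence} contains the Lefschetz argument. Section~\ref{sec:cohomology} applies it to $\sW_A$ and proves Theorem~\ref{thm:main}. The last two sections are independent of Section~\ref{sec:chern}.

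\section{EPW cubes}\label{sec:EPW}

From now on, $A$ contains no nonzero decomposable vector and $\sZ_A^{\ge4}$ is empty. We write
$$
G\coloneqq\Gr(3,V_6)\ \supset\ D\coloneqq\sZ_A^{\ge1}\ \supset\ Z\coloneqq\sZ_A^{\ge2}\ \supset\ W\coloneqq\sZ_A^{\ge3},
$$
and $X\coloneqq\widetilde\sZ_A$. The Pl\"ucker class and its pullbacks are denoted by $h$. Singular cohomology has coefficients in $\Q$, and projective bundles parametrize lines.

\subsection{The fixed locus}\label{sec:fixed}
We use three facts from the construction of $X$.
\begin{itemize}
\item[(a)] The variety $X$ is a hyper-K\"ahler sixfold, $Z$ is its quotient by the covering involution $\iota$, and the branch locus is $W$ (\cite[Theorem~1.1]{IKKR19}, \cite[Theorem~5.7]{DK20}).
\item[(b)] The map $[U]\mapsto[T_U]$ from $G$ to the Lagrangian Grassmannian is transverse to the stratum $\{[L]\mid\dim(A\cap L)=3\}$ (\cite[Proposition~2.6]{IKKR19}). Thus $W$ is smooth of pure dimension $3$.
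\item[(c)] One has $\int_Wh^3=720$ (\cite[Section~2.3]{IKKR19}; see Remark~\ref{rem:degree}). In particular, $W$ is not empty.
\end{itemize}
We do not assume that $W$ is connected.

By (a) and (b), the quotient map identifies $\sW_A$ with $W$. At a fixed point, both eigenspaces of $d\iota$ have dimension $3$. If $\iota$ preserved the symplectic form, they would be symplectic subspaces, hence of even dimension. So $\iota$ changes the sign of this form. It follows that $W$ is Lagrangian in $X$, and
\begin{equation}\label{eq:lagrangian}
N_{W/X}\simeq\Omega^1_W.
\end{equation}

The spaces $T_U$ form a vector bundle $\cT$ of rank $10$ on $G$. The inclusions $\bw3U\subset T_U$, with quotients $\bw2U\otimes(V_6/U)$, give an exact sequence
\begin{equation}\label{eq:T}
0\lra\cO_G(-1)\lra\cT\lra T_G(-1)\lra0.
\end{equation}
As $\dim G=9$ and $\omega_G\simeq\cO_G(-6)$, we get $\det\cT\simeq\cO_G(-4)$.

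The symplectic form defines a morphism $\varphi\colon\cT\to A^\vee\otimes\cO_G$, whose kernel and cokernel at $[U]$ are $A\cap T_U$ and $(A\cap T_U)^\vee$. In particular, $D$ is the zero set of the section $\det\varphi$ of $\cO_G(4)$, so that $G\setminus D$ is affine. The kernels form a vector bundle $\cK_2$ of rank $2$ on $Z\setminus W$, and a vector bundle $\cK$ of rank $3$ on $W$ which fits in an exact sequence
\begin{equation}\label{eq:K}
0\lra\cK\lra\cT|_W\lra A^\vee\otimes\cO_W\lra\cK^\vee\lra0.
\end{equation}
The normal space at $[L]$ to the stratum in (b) is $\Sym^2(A\cap L)^\vee$. By transversality, the normal sequence of $W$ in $G$ is therefore
\begin{equation}\label{eq:N}
0\lra T_W\lra T_G|_W\lra\Sym^2\cK^\vee\lra0.
\end{equation}
Taking determinants in \eqref{eq:K} gives $(\det\cK^\vee)^{\otimes2}\simeq\cO_W(4)$. Then \eqref{eq:N} gives
\begin{equation}\label{eq:canonical}
\omega_W\simeq\cO_W(-6)\otimes(\det\cK^\vee)^{\otimes4}\simeq\cO_W(2).
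\end{equation}

\subsection{Chern classes}\label{sec:chern}
The double cover provides a second description of the normal bundle $N_{W/G}\simeq\Sym^2\cK^\vee$.

\begin{lemm}\label{lem:normal}
There is an isomorphism $N_{W/G}\simeq\Sym^2\Omega^1_W$.
\end{lemm}

\begin{proof}
Near a fixed point, choose analytic coordinates $x_1,x_2,x_3,y_1,y_2,y_3$ on $X$ in which $\iota(x,y)=(x,-y)$. Functions on $Z$ are the functions that are even in $y$, and the ideal $\cI$ of $W$ in $Z$ is generated by the products $y_iy_j$. Hence $\cI/\cI^2\simeq\Sym^2N_{W/X}^\vee$. The inclusion $Z\subset G$ induces a surjection $N_{W/G}^\vee\to\cI/\cI^2$ between vector bundles of rank $6$, which must be an isomorphism. Now apply \eqref{eq:lagrangian}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:numerical}]
By (b) and \eqref{eq:canonical}, only the two numbers remain to be computed. Let $\cF$ be a vector bundle on $W$ with $\ch\cF=3+f_1+f_2+f_3$, where $f_i\in H^{2i}(W)$. The splitting principle gives
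$$
\ch(\Sym^2\cF^\vee)=6-4f_1+\bigl(5f_2+\tfrac12f_1^2\bigr)-(7f_3+f_1f_2),
$$
and this class determines $f_1$, $f_2$, $f_3$ in turn. By Lemma~\ref{lem:normal}, the bundles $\cK$ and $T_W$ thus have the same Chern character, which we write as $3+f_1+f_2+f_3$.

By \eqref{eq:T}, we have $e^h\ch\cT=1+\ch T_G$. Restrict this identity to $W$, and compute its left side with \eqref{eq:K} and its right side with \eqref{eq:N}:
$$
e^h(10+2f_1+2f_3)=10-3f_1+\bigl(6f_2+\tfrac12f_1^2\bigr)-(6f_3+f_1f_2).
$$
Solving degree by degree, we find $f_1=-2h$, $f_2=-\frac16h^2$, and $f_3=0$. Hence
$$
c_3(T_W)=\tfrac16f_1^3-f_1f_2+2f_3=-\tfrac53h^3,
$$
and (c) gives $\chi_{\rm top}(W)=-1200$. By \eqref{eq:lagrangian}, we have $[W]^2=\int_Wc_3(\Omega_W^1)=1200$.
\end{proof}

\begin{rema}\label{rem:degree}
A different value for the degree of $W$ appears in \cite[Theorem~2.1]{Riz24}, so we record a check of (c). In terms of $p_k\coloneqq\frac{k!}2\ch_k(\cT^\vee)$, the Pragacz--Ratajski formula quoted in \cite[Section~2.3]{IKKR19} says that the class of $W$ in $G$ is
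$$
\tfrac8{45}\,(p_1^6-5p_1^3p_3+9p_1p_5-5p_3^2).
$$
Let $s_k$ be the $k$-th power sum of the Chern roots of the dual tautological subbundle on $G$. Then $p_1=2h$, $p_3=-h^3-3s_3$, and $p_5=5h^5+30h^2s_3-3s_5$. Schubert calculus gives $h^9=42$, $h^6s_3=-6$, $h^4s_5=2$, and $h^3s_3^2=0$. So the degree is $\frac8{45}(2688+960+432-30)=720$.
\end{rema}

\section{The incidence variety}\label{sec:incidence}

Consider the smooth projective variety
$$
P\coloneqq\P(\cT)=\{([U],[a])\in G\times\P(\bw3V_6)\mid a\in T_U\}
$$
of dimension $18$, with its projections $\pi\colon P\to G$ and $\rho\colon P\to\P(\bw3V_6)=\P^{19}$. Define closed subsets $I\supset J\supset E$ of $P$ by
$$
I\coloneqq\rho^{-1}(\P(A)),\qquad J\coloneqq I\cap\pi^{-1}(Z),\qquad E\coloneqq I\cap\pi^{-1}(W).
$$
The fiber of $I$ over $[U]$ is $\P(A\cap T_U)$. Therefore,
\begin{itemize}
\item $I\setminus J\to D\setminus Z$ is proper and bijective, hence a homeomorphism;
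\item $J\setminus E\to Z\setminus W$ is the $\P^1$-bundle $\P(\cK_2)$;
\item $E\to W$ is the $\P^2$-bundle $\P(\cK)$.
\end{itemize}

We will use the identification $H^m(Y,Y')=H^m_c(Y\setminus Y')$ for projective algebraic sets $Y'\subset Y$. We will also use Artin's vanishing theorem \cite[Theorem~3.1.13]{Laz04}: \emph{a constructible sheaf on a complex affine variety of dimension $d$ has no cohomology in degrees greater than $d$.} Applied to $G\setminus D$, together with Poincar\'e duality, it gives the usual Lefschetz theorem
\begin{equation}\label{eq:GD}
H^m(G,D)=0\qquad\text{for }m\le8.
\end{equation}
Here is the analogue for the linear section $I$ of $P$.

\begin{lemm}\label{lem:lefschetz}
One has $H^m(P,I)=0$ for $m\le6$.
\end{lemm}

\begin{proof}
We first find the dimensions of the fibers of $\rho$. The group $\mathrm{GL}(V_6)$ has four orbits in $\P^{19}$, of dimensions $9$, $14$, $18$, and $19$ (\cite{Don77}; see also \cite[Section~1]{IKKR19}). For $([U],[a])\in P$, let $r$ be the rank of the image of $a$ in $\bw2U\otimes(V_6/U)$, a space of $3\times3$ matrices. The conditions $r\le1$, $r=2$, and $r=3$ divide $P$ into pieces of dimensions $14$, $17$, and $18$. On these pieces, $a$ can be written in a suitable basis of $V_6$ as
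$$
e_{123},\qquad e_{124}+e_{135},\qquad e_{234}+e_{315}+e_{126},
$$
respectively, where $e_{ijk}=e_i\wedge e_j\wedge e_k$. These three forms are inequivalent, since $\{v\in V_6\mid v\wedge a=0\}$ has dimension $3$, $1$, and $0$. None lies in the open orbit, since $\dim P=18$, and each is a specialization of the next. So the three pieces are the preimages of the orbits of dimensions $9$, $14$, and $18$. By homogeneity, the fibers of $\rho$ over these orbits have dimensions $5$, $3$, and $0$.

By proper base change, the constructible sheaf $R^j\rho_*\Q$ vanishes for $j>10$, and its support has dimension at most
$$
18\ \text{ if } j=0,\qquad 14\ \text{ if } 1\le j\le6,\qquad 9\ \text{ if } 7\le j\le10.
$$
Let $B\subset\P^{19}$ be an affine open subset. Artin's theorem gives $H^i(B,R^j\rho_*\Q)=0$ for $i+j>20$. By the Leray spectral sequence, $H^n(\rho^{-1}(B))=0$ for $n>20$.

Since $\P(A)$ is defined by ten linear equations, its complement is a union of ten affine open subsets, all of whose intersections are affine. Mayer--Vietoris then gives $H^n(P\setminus I)=0$ for $n>20+9$. As $P\setminus I$ is an oriented manifold of real dimension $36$, Poincar\'e duality yields $H^m_c(P\setminus I)=0$ for $m\le6$.
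\end{proof}

\begin{prop}\label{prop:J}
For $m\le5$, every class in $H^m(J)$ is the sum of a class restricted from $P$ and a class pulled back from $Z$.
\end{prop}

\begin{proof}
Consider the commutative square
$$
\begin{CD}
H^{m+1}(G,Z)@>{\pi^*}>>H^{m+1}(P,J)\\
@VVV @VVV\\
H^{m+1}(D,Z)@>{\pi^*}>>H^{m+1}(I,J).
\end{CD}
$$
The left arrow is surjective, because $H^{m+2}(G,D)=0$ by \eqref{eq:GD}. The bottom arrow is bijective, because $I\setminus J\to D\setminus Z$ is a homeomorphism. The right arrow is injective, because $H^{m+1}(P,I)=0$ by Lemma~\ref{lem:lefschetz}. Hence the top arrow is surjective.

Let $\gamma\in H^m(J)$. Its coboundary in $H^{m+1}(P,J)$ can now be written as $\delta\gamma=\pi^*x$, with $x\in H^{m+1}(G,Z)$. The image of $x$ in $H^{m+1}(G)$ pulls back to zero on the projective bundle $P$, so it is zero. Thus $x=\delta z$ for some $z\in H^m(Z)$. Then $\delta(\gamma-\pi^*z)=0$, which means that $\gamma-\pi^*z$ extends to $P$.
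\end{proof}

\section{Cohomology of $\sW_A$}\label{sec:cohomology}

Let $\xi\in H^2(P)$ be the pullback by $\rho$ of the hyperplane class. We use the same letter for its restrictions, and omit $\pi^*$ from the notation. Since $E=\P(\cK)$, every class on $E$ can be written uniquely as
\begin{equation}\label{eq:expansion}
\beta_0+\beta_1\xi+\beta_2\xi^2,\qquad\text{with }\beta_0,\beta_1,\beta_2\in H^\bullet(W).
\end{equation}

\begin{lemm}\label{lem:extension}
For every $\beta\in H^k(W)$, there is a class in $H^{k+4}(J)$ whose restriction to $E$ has $\beta$ as its coefficient of $\xi^2$.
\end{lemm}

\begin{proof}
Since $W$ has real codimension $6$ in the manifold $X$, the restriction $H^n(X)\to H^n(X\setminus W)$ is bijective for $n\le4$. Taking $\iota$-invariants, we see that the same holds for $H^n(Z)\to H^n(Z\setminus W)$. The Chern classes of $\cK_2$ therefore extend to classes $c_1\in H^2(Z)$ and $c_2\in H^4(Z)$. Put
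$$
\theta\coloneqq\xi^2+c_1\xi+c_2\in H^4(J).
$$
By the defining relation for Chern classes, $\theta$ vanishes on $J\setminus E=\P(\cK_2)$. Multiplication by $\theta$ is thus zero on $H^\bullet_c(J\setminus E)=H^\bullet(J,E)$. The coboundary map $\delta\colon H^\bullet(E)\to H^{\bullet+1}(J,E)$ commutes with multiplication by $\theta$, so
$$
\delta(\theta|_E\cdot\beta)=\theta\cdot\delta\beta=0.
$$
Hence the class $\theta|_E\cdot\beta=c_2\beta+c_1\beta\,\xi+\beta\,\xi^2$ extends to $J$.
\end{proof}

\begin{prop}\label{prop:W}
The threefold $W$ is connected, $H^1(W)=0$, and the image of the restriction $H^2(X)\to H^2(W)$ is $\Q h$.
\end{prop}

\begin{proof}
A class of degree at most $5$ on $P$ is a polynomial of degree at most $2$ in $\xi$ with coefficients in $H^\bullet(G)$. A class pulled back from $Z$ contributes only to the term $\beta_0$ of \eqref{eq:expansion}. Proposition~\ref{prop:J} therefore implies:
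\begin{itemize}
\item[$(*)$] if a class \eqref{eq:expansion} of degree at most $5$ extends to $J$, then $\beta_1$ and $\beta_2$ are restrictions of classes on $G$.
\end{itemize}
By $(*)$ and Lemma~\ref{lem:extension}, the restriction $H^k(G)\to H^k(W)$ is surjective for $k\le1$. As $H^0(G)=\Q$ and $H^1(G)=0$, this proves the first two assertions.

Let $x\in H^2(X)$. Since $\iota$ fixes $W$ pointwise, $x$ has the same restriction to $W$ as the invariant class $\frac12(x+\iota^*x)$, which comes from some $z\in H^2(Z)$. Applying $(*)$ to the restriction of $z\xi\in H^4(J)$, we find that $x|_W=z|_W$ comes from $H^2(G)=\Q h$. Conversely, $h|_W$ is restricted from $X$.
\end{proof}

Beckmann's criterion \cite[Theorem~1.8]{Bec25} states that a connected Lagrangian submanifold $L$ of a hyper-K\"ahler manifold $X$ is atomic if and only if the image of $H^2(X)\to H^2(L)$ is one-dimensional and contains $c_1(T_L)$. We can now conclude.

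\begin{proof}[Proof of Theorem~\ref{thm:main}]
We saw in Section~\ref{sec:fixed} that $W=\sW_A$ is smooth and Lagrangian. It is connected by Proposition~\ref{prop:W}, hence irreducible. By \eqref{eq:lagrangian}, Hodge theory, and the same proposition,
$$
h^0(W,N_{W/X})=h^0(W,\Omega^1_W)=\tfrac12\,b_1(W)=0,
$$
so $W$ is rigid. Finally, the image of $H^2(X)\to H^2(W)$ is the line spanned by the ample class $h$, and $c_1(T_W)=-2h$ by \eqref{eq:canonical}. So $W$ is atomic.
\end{proof}

\end{document}
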